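# Uniqueness of branched minimal immersions by first eigenfunctions, without Hersch's lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cianci, Karpukhin and Medvedev proved that a conformal class on a closed surface contains at most one metric induced by a branched minimal immersion into a unit sphere by first eigenfunctions, unless all such immersions are branched covers of a great 2-sphere. In that case they differ by Möbius transformations. We give a short proof of the full theorem from one explicit test map and one integration by parts. The proof does not use Hersch's balancing lemma, conformal volume, or any local analysis of branch points.

## 1. Introduction

### The theorem

Let $\Sigma$ be a closed connected surface, orientable or not, with a conformal class $c$. Fix a smooth metric $g_0\in c$. Gradients, integrals and $\Delta=\operatorname{div}\nabla$ refer to $g_0$. Let $\mathrm{can}$ denote the metric of the unit sphere $S^m\subset\mathbb R^{m+1}$.

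A *branched minimal immersion* of $(\Sigma,c)$ is a smooth map $\Phi:\Sigma\to S^m$ with
$$
\Phi^*\mathrm{can}=\varphi\, g_0,\qquad \Delta\Phi=-2\varphi\,\Phi, \tag{1}
$$
where the smooth function $\varphi=\frac12|\nabla\Phi|^2$ has finitely many zeros, the *branch points*. The second equation says that $\Phi$ is minimal away from these points.

The map is *by first eigenfunctions* if $\lambda_1(\varphi g_0)=2$, that is, if
$$
\int|\nabla v|^2\ \ge\ 2\int\varphi v^2\qquad\text{for all smooth } v \text{ with } \int\varphi v=0 .
$$

We call $\Phi$ *equatorial* if its image lies in a great 2-sphere. The image is then that whole sphere, because $\Phi$ is locally holomorphic or antiholomorphic, hence open.

**Theorem 1** ([CKM, Theorem 1.4]). *Exactly one of the following holds.*

1. *No metric in $c$ is induced by a branched minimal immersion into a sphere by first eigenfunctions.*
2. *Exactly one metric in $c$ is induced by a non-equatorial branched minimal immersion by first eigenfunctions.*
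3. *Some metric in $c$ is induced by a branched minimal immersion into $S^2$ by first eigenfunctions. In this case any two such immersions differ by post-composition with a conformal automorphism of $S^2$.*

As in [CKM], metrics in $c$ may degenerate at branch points, and conformal automorphisms may reverse orientation.

### Previous proofs

Montiel and Ros [MR1] proved uniqueness for unbranched immersions, building on Li and Yau [LY]. El Soufi and Ilias [EI] treated all dimensions. The uniqueness statement in case 3 is in [MR2, Theorem 6]. The full theorem is due to [CKM], which remains the reference for the branched case; see, for example, [R].

The proofs in [MR1], [EI] and [CKM] have three stages.

- **Balancing.** Hersch's lemma [H, LY] gives a Möbius transformation $\gamma$ such that $\gamma\circ\Phi$ has mean zero for a competing metric. This nonlinear existence theorem is proved by degree theory, or by minimizing an energy on hyperbolic space [La].
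- **Area comparison.** One shows that $\gamma$ does not increase the area of $\Phi$. In [CKM] this uses the first variation along a conformal flow. Justifying it takes a normal form at branch points, continuity of the tangent plane there, and an exhaustion.
- **Equality.** One deduces from equality in the Rayleigh principle that $\gamma\circ\Phi$ consists of eigenfunctions, and recovers the metric from the eigenvalue equation.

### What is new

The theorem is known. The contribution is the proof of Proposition 2, which replaces these three stages by the single identity (8).

For a competing metric $\psi g_0$, Hersch's lemma solves the nonlinear equation
$$
\int\psi\,\frac{\Phi-b}{1-\langle b,\Phi\rangle}=0
$$
for $b$ in the unit ball. We do not solve this equation. We multiply the Möbius image of $\Phi$ by
$$
G=e^w\,(1-\langle b,\Phi\rangle),
$$
where $w$ is a potential for the difference of the two area densities. The denominator cancels, so the mean-zero condition just says that $b$ is a weighted average of $\Phi$. The multiplier contributes the term $-3\int|\nabla G|^2$, which has the favourable sign. Its vanishing identifies the metric directly.

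The computation of $\Delta\log k$ in (4) goes back to Montiel and Ros [MR1], who use it for the area comparison. Inserting it into [CKM] would shorten the second stage, but the first and third would remain. The multiplier removes both, at the cost of one linear Poisson equation. Liu [Li] also uses such potentials to compare spectra, with different test functions; his refinements of Hersch's inequality assume that the metric is already balanced. To my knowledge, the test map (6) and the identity (8) are new.

Apart from calculus, the proof uses two textbook facts:

- On a closed connected Riemannian manifold, $\Delta w=f$ has a smooth solution whenever $f$ is smooth and $\int f=0$.
- The Gauss formula and Gauss equation for a surface in a sphere, recalled in (9).

## 2. Two classical formulas

Fix $b\in\mathbb R^{m+1}$ with $|b|<1$, and put $s=1-|b|^2$.

**The Möbius map.** Let $L$ be the positive definite symmetric matrix with $|Ly|^2=s|y|^2+\langle b,y\rangle^2$. For $x\in S^m$ put $\kappa(x)=1-\langle b,x\rangle>0$. Then
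$$
|L(x-b)|^2=s\,\bigl(1-2\langle b,x\rangle+|b|^2\bigr)+\bigl(\langle b,x\rangle-|b|^2\bigr)^2=\kappa^2 .
$$
Hence
$$
\gamma_b(x)=\frac{L(x-b)}{1-\langle b,x\rangle} \tag{2}
$$
maps $S^m$ to itself. It is a diffeomorphism, being an affine map onto an ellipsoid that surrounds the origin, followed by radial projection. Differentiating $\kappa\gamma_b=L(x-b)$ and taking squared norms gives $d\kappa^2+\kappa^2|d\gamma_b|^2=s|dx|^2+d\kappa^2$. Thus $\gamma_b$ is conformal, with
$$
\gamma_b^*\mathrm{can}=s\,\kappa^{-2}\,\mathrm{can}. \tag{3}
$$
Note that $\gamma_0$ is the identity.

**The logarithm of the denominator.** Let $\Phi$ satisfy (1), and put $k=1-\langle b,\Phi\rangle$. Let $b^\perp(p)$ be the component of $b$ orthogonal to $\Phi(p)$ and to the image of $d\Phi_p$. By (1),
$$
\Delta k=2\varphi\,(1-k),\qquad |\nabla k|^2=\varphi\,\bigl(|b|^2-(1-k)^2-|b^\perp|^2\bigr).
$$
The second formula also holds at branch points, where both sides vanish. In particular, $\varphi|b^\perp|^2$ is smooth on $\Sigma$. Since $k^2\Delta\log k=k\Delta k-|\nabla k|^2$, we obtain
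$$
k^2\Delta\log k=\varphi\,\bigl(s-k^2+|b^\perp|^2\bigr)\qquad\text{on all of }\Sigma. \tag{4}
$$

## 3. The main identity

**Proposition 2.** *Let $\Phi:\Sigma\to S^m$ be a branched minimal immersion with $\Phi^*\mathrm{can}=\varphi g_0$. Let $\psi\ge0$ be smooth, with $\int\psi\ge\int\varphi$, and suppose that*
$$
\int|\nabla v|^2\ \ge\ 2\int\psi v^2\qquad\text{for all smooth } v \text{ with } \int\psi v=0. \tag{5}
$$
*Then there is $b$ with $|b|<1$ such that $\psi g_0=(\gamma_b\circ\Phi)^*\mathrm{can}$, and $b^\perp=0$ away from the branch points.*

*Proof.* Let $\varepsilon\ge0$ be the constant for which $\varphi-\psi+\varepsilon$ has integral zero. Choose a smooth function $w$, and then define $b$, by
$$
\Delta w=\varphi-\psi+\varepsilon,\qquad b=\frac{\int\psi e^w\,\Phi}{\int\psi e^w}.
$$
We have $|b|<1$, because $|\Phi|=1$ and $\Phi$ is not constant on the nonempty open set $\{\psi>0\}$. With $s$, $L$ and $k$ as in Section 2, put
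$$
G=e^wk>0,\qquad F=G\cdot(\gamma_b\circ\Phi)=e^w\,L(\Phi-b). \tag{6}
$$
By the definition of $b$, we have $\int\psi F=0$. Since $\gamma_b\circ\Phi$ has unit length, (3) gives
$$
|F|^2=G^2,\qquad |\nabla F|^2=|\nabla G|^2+2s\,e^{2w}\varphi .
$$
By (4) and the equation for $w$,
$$
s\,e^{2w}\varphi-\psi G^2=G^2\Delta\log G-\varepsilon G^2-e^{2w}\varphi\,|b^\perp|^2. \tag{7}
$$

Apply (5) to each component of $F$ and add. Using (7) and $\int G^2\Delta\log G=-2\int|\nabla G|^2$, we get
$$
\begin{aligned}
0\ \le\ \int\bigl(|\nabla F|^2-2\psi|F|^2\bigr)
&=\int|\nabla G|^2+2\int\bigl(s\,e^{2w}\varphi-\psi G^2\bigr)\\
&=-\int\bigl(3|\nabla G|^2+2\varepsilon G^2+2e^{2w}\varphi\,|b^\perp|^2\bigr).
\end{aligned} \tag{8}
$$
Hence $G$ is constant, $\varepsilon=0$ and $\varphi|b^\perp|^2=0$. Now (7) reads $\psi=s\varphi/k^2$. By (3), this says that $\psi g_0=(\gamma_b\circ\Phi)^*\mathrm{can}$. ∎

All integrands above are smooth on the closed surface, so the branch points need no separate treatment.

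## 4. Proof of the theorem

It remains to use the classical rigidity of totally geodesic surfaces. We include the proof.

**Lemma 3.** *Let $\Phi$ be a branched minimal immersion with induced metric $g$, and let $U$ be the complement of its branch points.*

*(a) Suppose that $g$ has curvature $1$ on $U$, and that a branched minimal immersion $\Psi$ also induces $g$. Then $\Phi$ and $\Psi$ are equatorial and differ by an isometry between their images.*

*(b) If $b^\perp=0$ on $U$ for some $b\neq0$, then $\Phi$ is equatorial.*

*Proof.* The set $U$ is connected and dense. Near $p\in U$, take a $g$-orthonormal frame $e_1,e_2$ whose covariant derivatives vanish at $p$, and write $\Phi_i=d\Phi(e_i)$. The second fundamental form $\mathrm{II}$ of $\Phi$ is trace-free. The Gauss formula and Gauss equation at $p$ therefore read
$$
e_j(\Phi_i)=-\delta_{ij}\Phi+\mathrm{II}(e_i,e_j),\qquad K_g=1-\tfrac12|\mathrm{II}|^2. \tag{9}
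$$

(a) By (9), both maps have $\mathrm{II}=0$. The matrix
$$
A=\Psi\,\Phi^{T}+\Psi_1\Phi_1^{T}+\Psi_2\Phi_2^{T}
$$
does not depend on the choice of orthonormal frame. At $p$,
$$
e_j(A)=\Psi_j\Phi^T+\Psi\,\Phi_j^T-\Psi\,\Phi_j^T-\Psi_j\Phi^T=0 .
$$
So $A$ is constant on $U$. It maps the fixed 3-space $(\ker A)^\perp=\operatorname{span}(\Phi,\Phi_1,\Phi_2)$ isometrically onto its image, and $A\Phi=\Psi$. By continuity, $\Phi\in(\ker A)^\perp$ and $A\Phi=\Psi$ on all of $\Sigma$.

(b) On $U$ write $b=\langle b,\Phi\rangle\Phi+d\Phi(X)$ for a smooth vector field $X$. Differentiating and taking normal components gives $\mathrm{II}(X,\cdot)=0$. A trace-free symmetric $2\times2$ matrix with nonzero kernel is zero, so $\mathrm{II}=0$ wherever $X\ne0$. At a zero of $X$ we have $\Phi=\pm b/|b|$, and such points are isolated in $U$. Hence $\mathrm{II}=0$ and $K_g=1$ on $U$. Apply (a) with $\Psi=\Phi$. ∎

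**Proof of Theorem 1.** Let $\Phi:\Sigma\to S^m$ and $\Psi:\Sigma\to S^n$ be any two branched minimal immersions of $(\Sigma,c)$ by first eigenfunctions, inducing $\varphi g_0$ and $\psi g_0$. Label them so that $\int\psi\ge\int\varphi$. Then Proposition 2 applies.

Suppose that $\Phi$ is equatorial, and regard it as a map to $S^2$. By Proposition 2 with $m=2$, the maps $\Psi$ and $\gamma_b\circ\Phi$ induce the same metric. Away from the branch points, $\gamma_b\circ\Phi$ is a local isometry from this metric to $S^2$. It is therefore minimal, and the metric has curvature $1$. By Lemma 3(a), $\Psi$ is equatorial and equals $\gamma_b\circ\Phi$ followed by an isometry.

Suppose that $\Phi$ is not equatorial. Then $b=0$ by Lemma 3(b), so $\psi=\varphi$. The map $\Psi$ is not equatorial either. Otherwise the common metric would have curvature $1$, and Lemma 3(a) would make $\Phi$ equatorial.

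So if such immersions exist, there are two mutually exclusive possibilities. Either none is equatorial and all induce the same metric, which is case 2. Or all are equatorial and any two differ by a conformal automorphism of $S^2$, which is case 3. ∎

## 5. Two consequences

**The classical eigenvalue bounds.** Proposition 2 does not assume that $\Phi$ is by first eigenfunctions. Given a smooth metric $h=\psi g_0$, scale it so that $\lambda_1(h)=2$. If $\int\psi\ge\int\varphi$, the proof gives $\varepsilon=0$, so the two areas are equal. Hence every branched minimal immersion $\Phi$ of $(\Sigma,c)$ satisfies
$$
\lambda_1(h)\operatorname{Area}(h)\le2\operatorname{Area}(\Phi^*\mathrm{can}).
$$
This is the bound of Li and Yau [LY]. It contains Hersch's bound $8\pi$ on $S^2$ [H] and the Yang–Yau bound $8\pi\deg\Phi$ for nonconstant holomorphic $\Phi:\Sigma\to S^2$ [YY]. These bounds therefore also follow without the balancing lemma.

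**The torus and the Klein bottle.** For their application, the authors of [CKM] exclude case 3 on the torus using the Yang–Yau bound, the Weierstrass $\wp$-function and Abel's theorem. The symmetry argument that they use in case 2, which goes back to [MR1] and [N], handles both cases at once if it is applied to the branch set.

**Corollary 4.** *On a torus or a Klein bottle, every branched minimal immersion $\Phi$ by first eigenfunctions is unbranched and non-equatorial. Its induced metric is invariant under all conformal diffeomorphisms. On the torus it is flat.*

*Proof.* If $\tau$ is a conformal diffeomorphism, then $\Phi\circ\tau$ is again a branched minimal immersion by first eigenfunctions. In both cases 2 and 3 of Theorem 1, it has the same branch set as $\Phi$. So this finite set is invariant under every $\tau$.

Take $g_0$ flat. It has a nonzero parallel vector field, whose flow consists of isometries and has no finite orbit. Hence the branch set is empty. By Gauss–Bonnet, the smooth metric $\Phi^*\mathrm{can}$ cannot have curvature $1$, so we are in case 2. Uniqueness gives invariance under every $\tau$. On the torus, translations act transitively, so $\varphi$ is constant. ∎
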